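\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{Markov Bases of the Inversion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inversion model is the toric model for rankings of $n$ items whose
sufficient statistics are the pairwise comparisons. We show that its ideal has
a minimal generator in every degree from $14$ to $n^{(1/2-o(1))n^2}$, and none
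beyond $n^{(1/2+o(1))n^2}$. The same holds for the Ising model, whose ideal is
the cut ideal of a complete graph. This rate of growth also governs the
regularity, the failure of normality, and the facet coefficients of the linear
ordering polytope and the cut polytope. For large $n$ the toric ring of the
inversion model is not Cohen--Macaulay. Nevertheless, quadrics connect almost
all of the fiber of a sample of $24n^3$ uniformly random rankings.
\end{abstract}

\maketitle

\section{Introduction}

A toric model for ranked data attaches a vector of sufficient statistics to
each ranking of $n$ items. The exact test of Diaconis and Sturmfels \cite{DS}
compares the observed data with random data sets that have the same statistics.
These are produced by a walk whose steps are binomial generators of the toric
ideal of the model. Such a generating set is a {\em Markov basis}. The largest
degree of a minimal generator is the {\em Markov degree}. It is the number of
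observations that the walk must be able to change at once.

Sturmfels and Welker \cite{SW} compared four toric ranking models, and they
described Markov bases for the Csisz\'ar model and the ascending model. The
Birkhoff model has Markov degree three, by a theorem of Yamaguchi, Ogawa and
Takemura \cite{YOT} that was conjectured in \cite{DE}. The fourth is the
{\em inversion model}, which records how often each item is ranked before each
other item. Its polytope is the linear ordering polytope. The computations in
\cite[\S 6]{SW} show that its ideal is generated by quadrics for $n\le 5$, that
a cubic is needed for $n=6$, and that its ring is normal for $n\le 6$. The
quadrics were described by Katth\"an \cite{Kat}. Sturmfels and Welker left open
what happens for larger $n$, and they asked which degrees occur in Markov bases
of inversion models.

In this article we answer that question asymptotically. We prove that the
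Markov degree of the inversion model is
$$ n^{(1/2+o(1))\,n^2} \,\,=\,\, d^{(1/2+o(1))\,d},
   \qquad \text{where } d=\tbinom n2 , $$
and that every degree from $14$ up to this order of magnitude occurs. By
Hadamard's inequality, no toric model with $d$ binary statistics has a larger
exponent. The same result holds for the {\em Ising model}, that is, the binary
graph model of the complete graph $K_n$. For its Markov degree, Develin and
Sullivant \cite{DevS} proved the lower bound $2n-2$, and Kr\'al', Norine and
Pangr\'ac \cite{KNP} raised this to $n^{2-\varepsilon}$. We also determine the
growth of the largest facet coefficient of the linear ordering polytope and of
the cut polytope. Both attain the exponent that Alon and Vu \cite{AV} obtained
for specially constructed $0$-$1$ polytopes; see \cite{Zie}.

We build on three earlier ideas. Maksimenko \cite{Mak} found the polytope of
the Ising model on $n$ variables as a face of the linear ordering polytope on
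$2n$ items. De Loera and Onn \cite{DO} encoded arbitrary linear systems in
three-way tables, to show that their Markov bases are arbitrarily complicated.
Either \cite{DO} or \cite{KNP}, combined with \cite{Mak}, already shows that
the Markov degree of the inversion model is unbounded. Finally, Alon and Vu
\cite{AV}, following H{\aa}stad \cite{Has}, constructed $0$-$1$ matrices whose
inverses have very large entries. Our main task is to put almost all of the
$d$ statistics to work, each contributing a factor of about $\sqrt d$ to the
degree of a single move.

The paper is arranged as follows. Section 2 explains the mechanism in small
examples. Section 3 states the main theorem and reduces it to the construction
of two kinds of gadgets. These are built in Sections 4 and 5. In Section 6 we
draw the consequences for the toric ring and the polytope. Section 7 contains a
positive result: for typical samples the large moves are not needed.

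\section{Large Moves: A Sneak Preview}

We write rankings as words. For $i<j$ we set $x_{ij}(\pi)=1$ if $i$ precedes
$j$ in $\pi$, and $x_{ij}(\pi)=0$ otherwise. The simplest relations among the
vectors $x(\pi)$ are the {\em swap quadrics}
\begin{equation}\label{eq:swap}
  p_{\cdots ij\cdots}\; p_{\cdots ji\cdots} \,-\,
  p_{\cdots ji\cdots}\; p_{\cdots ij\cdots}.
\end{equation}
Here two adjacent items are exchanged in one ranking, and they are exchanged in
the opposite direction in another. For $n=3$ an example is
$p_{132}p_{231}-p_{123}p_{321}$. Larger moves arise because rankings can
imitate binary variables.

\begin{Example}
Take five items $1,2,a,b,c$, and encode $(\xi_1,\xi_2)\in\{0,1\}^2$ by
$$ 00\mapsto 1a2bc,\qquad 10\mapsto a2b1c,\qquad
   01\mapsto 1abc2,\qquad 11\mapsto ab1c2 .$$
These four rankings span a face of the linear ordering polytope. The comparison
of item $i$ with $b$ equals $\xi_i$, and the comparison of $2$ with $1$ equals
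$\xi_1(1-\xi_2)$. So the pairwise comparisons record the polynomials of degree
at most two in $\xi$. \qed
\end{Example}

\begin{Example}
The ideal of the Ising model on three variables $(\zeta,t,t')$ is generated by
$$ (p_{000}\,p_{011})(p_{101}\,p_{110})\,-\,(p_{001}\,p_{010})(p_{100}\,p_{111}). $$
On the half $\zeta=0$ of the cube, this move changes only one statistic: the
number of observations with $t=t'=1$ changes by one. We think of that half as
producing a token, which the half $\zeta=1$ absorbs. \qed
\end{Example}

Now suppose that the first half is replaced by a configuration that produces
tokens only in bundles of size $T$. Then some move has degree at least $T$.
Suppose also that a token can be absorbed in two ways, one of which changes $K$
observations and the other $K+1$. By mixing the two ways we obtain moves in $T$
consecutive degrees.

To make $T$ large we cut the variables into groups of size $k$. Two groups give
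a block of $k\times k$ statistics. The matrices of Alon and Vu let each row
{\em and} each column of a block multiply a number by about $k^{k/2}$. When all
rows and columns of the roughly $n^2/2k^2$ blocks are connected in series, the
total factor is about $k^{n^2/2}$. The connections require only $o(n)$ further
variables, and we can afford $k=n^{1-o(1)}$.

\section{Definitions and General Results}

Fix a field $\KK$ and a set $V\subseteq\{0,1\}^d$ that affinely spans $\RR^d$.
The {\em model polytope} is $P=\mathrm{conv}(V)$, and the {\em toric ideal} $I$
is the kernel of the map $p_v\mapsto z_0z^v$. A {\em table} is a vector
$u\in\NN^V$. It has {\em size} $\sum u_v$ and {\em statistic} $\sum u_vv$. The
tables of given size and statistic form a {\em fiber}. A {\em move} is a
difference $w=w^+-w^-$ of two tables in one fiber, written with disjoint
supports, and its {\em degree} is the size of $w^+$. The ideal $I$ has a
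minimal generator of degree $D$ if and only if some fiber of tables of size $D$
is not connected by moves of smaller degree \cite{DS,Stu}. If a table is
supported on a face of $P$ then so is its whole fiber. Hence minimal generators
for a face are minimal generators of $I$.

In the {\em inversion model}, $V$ consists of the $n!$ vectors $x(\pi)$, and
$d=\binom n2$. We write $I_\inv$ for its ideal. In the {\em Ising model}, $V$
consists of the vectors $(\xi_i,\xi_i\xi_j)$ with $\xi\in\{0,1\}^n$, and
$d=\binom{n+1}2$. Its polytope is affinely isomorphic to the cut polytope of
$K_{n+1}$, and its ideal is the cut ideal of that graph \cite[\S 4]{SS}. Our
main result is the following.

\begin{Theorem}\label{thm:main}
Let $I$ be the toric ideal of the inversion model on $n$ items or of the Ising
model on $n$ variables. For every $\varepsilon>0$ and all sufficiently large $n$:
\begin{itemize}
\item[(i)] $I$ has a minimal generator in every degree $D$ with
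$\,14\le D\le n^{(1/2-\varepsilon)n^2}$;
\item[(ii)] $I$ has no minimal generator of degree greater than
$n^{(1/2+\varepsilon)n^2}$.
\end{itemize}
\end{Theorem}

Part (ii) is a standard estimate. By Hadamard's inequality, all minors of the
matrix with columns $(1,v)$, $v\in V$, are at most $(d+1)^{(d+1)/2}$ in absolute
value. By \cite[Theorem 4.7]{Stu}, every element of the Graver basis of $I$, and
hence of every reduced Gr\"obner basis, has degree at most
\begin{equation}\label{eq:upper}
 (d+2)\cdot |V|\cdot (d+1)^{(d+1)/2}\,\,\le\,\, d^{(1/2+o(1))d}
 \,\,=\,\, n^{(1/2+o(1))n^2}.
\end{equation}
Part (i) is proved in Section 5. We begin with a supply of faces that the two
models have in common.

By a {\em quadratic} we mean a real multilinear polynomial of degree at most
two. A set $X\subseteq\{0,1\}^\nu$ is {\em facial} if it is the zero set of a
quadratic that is non-negative on $\{0,1\}^\nu$. We use the following facts.
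\begin{itemize}
\item[(F1)] Intersections of facial sets are facial. If $X$ is facial and the
quadratic $g$ is non-negative on $X$, then $X\cap\{g=0\}$ is facial. (Add to $g$
a large multiple of the quadratic that defines $X$.)
\item[(F2)] A linear equation defines a facial set. (Square it.)
\item[(F3)] The equation $\xi_3=\xi_1\xi_2$ defines a facial set. (Use
Rosenberg's quadratic $\xi_1\xi_2-2\xi_1\xi_3-2\xi_2\xi_3+3\xi_3$ from
\cite{Ros}.) Hence a Boolean circuit of {\sc and} and {\sc not} gates can be
attached to a facial set, at the cost of one variable per gate.
\end{itemize}
For $w\in\ZZ^X$ we write $\langle w,f\rangle=\sum_{\xi\in X}w_\xi f(\xi)$. The
{\em moves of $X$} are the vectors $w$ with $\langle w,f\rangle=0$ for all
quadratics $f$. They define the {\em toric ideal of $X$}. We say that $X$ has
{\em $p$ classes} if the variables are partitioned into $p$ sets such that each
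point of $X$ has at most one entry $1$ in each set. Singletons are always allowed.

\begin{Lemma}\label{lem:embed}
Let $X\subseteq\{0,1\}^\nu$ be facial with $p$ classes, and let $n\ge\nu+2p-1$.
In each of the two models, $X$ can be identified with the vertex set of a face
of $P$, in such a way that the affine functions on this face are precisely the
quadratics on $X$, and the coordinates of $\RR^d$ are quadratics with integer
coefficients.
\end{Lemma}

\begin{proof}
For the Ising model we set the last $n-\nu$ variables to zero. For the inversion
model we may assume $n=\nu+2p-1$, since placing the remaining items last, in a
fixed order, defines a face. Let the $i$-th class be
$\{\xi_{i1},\ldots,\xi_{ir_i}\}$. We divide the items into chains of sizes
$r_1,\ldots,r_p$ and one chain of $2p-1$ {\em separators}. The rankings that
respect all these chains form a face. The separators cut such a ranking into
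$2p$ slots. The indicator that a given item lies in a given slot is an affine
function on this face. So we obtain a smaller face by requiring that all items
of the $i$-th chain lie in slot $i$ or slot $p+i$.

A vertex of the smaller face is determined by the numbers
$m_i\in\{0,\ldots,r_i\}$ of items of the $i$-th chain in slot $p+i$. Put
$\xi_{im}=1$ if $m=m_i$, and $\xi_{im}=0$ otherwise. This identifies the
vertices with the points of $\{0,1\}^\nu$ that have at most one entry $1$ per
class. The $m$-th item from the end of chain $i$ follows the middle separator if
and only if $L_{im}=\sum_{l\ge m}\xi_{il}$ equals $1$. For $i<i'$, it follows the
$m'$-th item from the end of chain $i'$ if and only if $L_{im}(1-L_{i'm'})=1$.
Every other comparison is constant or is given by some $L_{im}$. Products within
a class vanish, so these functions and the constants span all quadratics. The
quadratic that defines $X$ now cuts out the desired face.
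\end{proof}

A {\em gadget} is a facial set $X$ with two distinguished variables $t,t'$. Its
other variables are {\em private}. A {\em transfer} of {\em value} $T$ is a
vector $w\in\ZZ^X$ such that
$$ \langle w,f\rangle\,=\,T\cdot(\text{coefficient of $tt'$ in $f$})
   \qquad\text{for all quadratics $f$.} $$
Its {\em degree} is the common size of $w^+$ and $w^-$. We require of a gadget
that it have a transfer of non-zero value. Let $D(X)$ be the least degree of
such a transfer, and let $T(X)$ be the least positive value of a transfer of
degree $D(X)$. Taking $f=tt'$ shows that $T(X)\le D(X)$. A gadget is
{\em rigid of degree $K$} if all its transfers are integer multiples of one
transfer, which has value $1$ and degree $K$. For instance, the {\em square}
$\{0,1\}^2$ is rigid of degree $2$.

We {\em glue} gadgets $X_1,\ldots,X_l$ as follows. They share $t,t'$, their
private variables are disjoint, and there are new variables
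$\zeta_1,\ldots,\zeta_l$. A point of $X_i$ is extended by $\zeta_i=1$ and by
zeros in all remaining variables. The glued set is the union of these disjoint
copies of the $X_i$.

\begin{Lemma}\label{lem:glue}
The glued set is facial. Its moves are the tuples $(w_1,\ldots,w_l)$ in which
$w_i$ is a transfer of $X_i$ and the values add up to zero.
\end{Lemma}

\begin{proof}
The conditions $\sum\zeta_i=1$ and $\xi(1-\zeta_i)=0$, for $\xi$ private in
$X_i$, define a facial set. Let $f_i$ be a non-negative quadratic with zero set
$X_i$. Pairing it with a transfer of non-zero value shows that $tt'$ does not
occur in $f_i$. Replace the monomials $1,t,t'$ in $f_i$ by
$\zeta_i,\zeta_it,\zeta_it'$. On our facial set, the resulting quadratic equals
$f_i$ when $\zeta_i=1$, and it vanishes otherwise. The first claim follows from (F1).

The quadratics on the glued set are spanned by $tt'$ and, for each $i$, by
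$\zeta_i,\zeta_it,\zeta_it'$ and the monomials of $X_i$ that contain a private
variable. The conditions for the index $i$ say that $w_i$ is a transfer. The
condition for $tt'$ says that the values add up to zero.
\end{proof}

\begin{Proposition}\label{prop:pump}
Glue a gadget $X$ to two rigid gadgets of degrees $K$ and $K+1$. The toric ideal
of the glued set has a minimal generator in degree $D(X)+K\cdot T(X)+i$ for
every $i$ with $0\le i\le T(X)$.
\end{Proposition}

\begin{proof}
Let $w$ be a transfer of $X$ of degree $D=D(X)$ and value $T=T(X)$. Let $v,v'$
be the transfers of value $1$ of the rigid gadgets. Then
$\omega=(w,\,-(T-i)v,\,-iv')$ is a move of degree $D+KT+i$. Let $u$ be any table
in the fiber of $\omega^+$. By Lemma \ref{lem:glue},
$$ \omega^+-u\,=\,(\tilde w,\,-lv,\,-l'v'), $$
where $\tilde w$ is a transfer of value $l+l'$. The second component of $u$ is
$(T-i-l)v^-+lv^+$, so $0\le l\le T-i$. Likewise $0\le l'\le i$. Since
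$\tilde w^+\le w^+$, the degree of $\tilde w$ is at most $D$. By the definitions
of $D$ and $T$, its value is therefore $0$ or at least $T$. Thus $(l,l')$ equals
$(0,0)$ or $(T-i,i)$.

So the fiber consists of tables of two kinds, with $\omega^+$ of the first kind
and $\omega^-$ of the second. A move between tables of different kinds has the
form $\pm(\hat w,\,-(T-i)v,\,-iv')$, where $\hat w$ has value $T$. Its degree is
at least $D+KT+i$. Hence the fiber is not connected by moves of smaller degree.
\end{proof}

\section{Rigid Gadgets}

The gadgets in this section are three-way tables with structural zeros, in the
spirit of \cite{DO}. What we need in addition is exact control of the degree.

Consider a board with rows and columns $0,1,\ldots,\ell$. A {\em rectangle}
consists of the four cells in two rows and two columns. A {\em hexagon} is
obtained from a $3\times3$ subarray that avoids row $0$ and column $0$ by
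deleting three cells, one from each row and column. The deleted cells are its
{\em chords}. Rectangles and hexagons are called {\em cycles}. We give the cells
of a cycle $C$ alternating signs, so that all row and column sums vanish. Erasing
row $0$ and column $0$ leaves the {\em pattern} $v_C\in\ZZ^{\ell\times\ell}$. For
example, the matrices $e_{ij}$, $\,e_{ij}-e_{ij'}$ and $e_{ij}-e_{i'j}$ are
patterns of rectangles.

Let $\cC$ be a list of cycles, none of which contains a chord of another. We use
variables $\zeta_C$ for $C\in\cC$, and $r_1,\ldots,r_\ell,c_1,\ldots,c_\ell$,
with $t=r_1$ and $t'=c_1$. The set $X(\cC)$ has one point for each $C\in\cC$ and
each cell $(i,j)\in C$. At this point $\zeta_C=r_i=c_j=1$, and all other
variables vanish. An index $i=0$ or $j=0$ means that all $r$'s or all $c$'s vanish.

This set has three classes, and it is facial. Indeed, first require
$\sum\zeta_C=1$ and $r_ir_{i'}=c_jc_{j'}=0$ for $i\ne i'$ and $j\ne j'$. The
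functions $r_0=1-\sum r_i$ and $c_0=1-\sum c_j$ are then non-negative. Now require
$\zeta_Cr_i=0$ and $\zeta_Cc_j=0$ for the rows and columns that $C$ misses, and
$r_ic_j=0$ for all chords.

Pairing a transfer with $\zeta_Cr_i$ and $\zeta_Cc_j$ shows that its restriction
to $C$ is an integer multiple $w_C$ of the alternating signs. Pairing it with
the monomials $r_ic_j$ gives the only remaining condition. Thus the transfers of
value $T$ are the integer solutions of
\begin{equation}\label{eq:cycles}
 \sum_{C\in\cC}w_Cv_C\,=\,T\,e_{11}, \qquad\text{with degree}\quad
 \sum_{C\in\cC}|w_C|\cdot|C|/2 .
\end{equation}

\begin{Proposition}\label{prop:rigid}
For every even $K\ge2$ and every odd $K\ge13$ there is a rigid gadget $X(\cC)$
of degree $K$ with $O(\log K)$ variables.
\end{Proposition}

\begin{proof}
We build $\cC$ in steps. There is a current cell $(i,j)$, initially $(1,1)$. In
each step $i',i''$ and $j',j''$ denote new rows and columns. We use one of the
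following identities, we add to $\cC$ the cycles whose patterns appear in
brackets, and $(i,j')$ becomes the current cell:
\begin{align*}
 e_{ij}&=[e_{ij}-e_{ij'}]+e_{ij'},\\
 e_{ij}&=[e_{ij}-e_{ij'}+e_{i'j'}-e_{i'j''}+e_{i''j''}-e_{i''j}]
         -[e_{i'j'}]+[e_{i'j''}]-[e_{i''j''}]+[e_{i''j}]+e_{ij'},\\
 e_{ij}&=[e_{ij}-e_{ij'}-e_{i'j}+e_{i'j'}]-[e_{i'j'}]\\
       &\qquad +[e_{i'j}-e_{i'j''}]+[e_{i'j''}-e_{ij''}]+[e_{ij''}-e_{ij'}]+2e_{ij'}.
\end{align*}
At the end we add the rectangle with pattern $e_{ij}$ at the current cell. No
chord is ever used. Indeed, a chord lies in a row or column that is new in its
step, no cycle of that step contains it, and outside row and column $0$ a later
step uses only its current cell and cells in new rows or columns.

Each step adds as many cycles as new cells, namely $1$, $5$ or $5$. So the number
of cycles equals the number of cells that occur in the patterns. Going backwards
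through the steps, we see that the patterns span the unit matrices of all these
cells. Hence the patterns are linearly independent. The identities provide an
integer solution of \eqref{eq:cycles} for $T=1$, so the gadget is rigid.

The final rectangle alone has degree $2$. Putting a step in front of a gadget of
degree $K$ changes the degree to $K+2$, $K+11$ or $2K+10$, respectively. The first
two operations reach all the asserted values. Every $K\ge45$ is reached in at
most two steps from some $K'$ with $12\le K'\le K/2$. So $O(\log K)$ steps suffice.
\end{proof}

This already has a consequence for the constrained inversion models of
\cite{SW}, in which the states are the linear extensions of a poset.

\begin{Corollary}\label{cor:chains}
Let $D\ge4$ be even or let $D\ge15$ be odd. There is a disjoint union of four
chains, with $O(\log D)$ elements in total, whose inversion model has a minimal
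generator of degree $D$.
\end{Corollary}

\begin{proof}
Take the list for $K=D-2$, and append one more rectangle with pattern $e_{11}$.
By \eqref{eq:cycles}, the moves of the resulting set are the multiples of a
single move of degree $D$. The face constructed in Lemma \ref{lem:embed} for
$p=3$ consists of linear extensions of four disjoint chains.
\end{proof}

\begin{Remark}
For a poset of width two, the linear extensions are lattice paths in a skew
shape. Their ring is a Hibi ring, so quadrics suffice \cite{Hib}. We do not know
what happens for width three. Together with the quadrics and the cubic in
\cite{SW}, Corollary \ref{cor:chains} shows that every degree $D\ge 2$ occurs in
$I_\inv$ for large $n$, with the possible exception of $5,7,9,11,13$. \qed
\end{Remark}

\section{Gadgets with Large Transfers}

Throughout this section $n$ is large, logarithms are binary, and
$$ s=\lfloor\log n\rfloor,\qquad
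   k=\bigl\lfloor n/2^{\sqrt{\log n}}\bigr\rfloor,\qquad
   r=\Bigl\lfloor \Bigl(1-\frac1{\log n}\Bigr)\frac{n}{sk}\Bigr\rfloor. $$
We call a number {\em small} if it is at most $k(\log n)^{O(1)}$. Small numbers
are $o(n/\log n)$. By Lemma~\ref{lem:embed}, a facial set with $srk$ variables
plus a small number of further variables, and with a small number of classes,
gives a face in both models.

Alon and Vu \cite{AV} proved that the largest absolute value of an entry in the
inverse of an invertible $k\times k$ matrix with entries in $\{0,1\}$ is
$k^{(1/2+o(1))k}$. We fix such an extremal matrix $A$, with rows
$A_1,\ldots,A_k$. After permuting the rows, the large entry $\lambda$ lies in the
first column of $A^{-1}$. Write $\lambda=a/b$ in lowest terms, with $b>0$. Let
$\theta$ be the linear form given by that column. There is a unit vector $A_0$ with
$$ \theta(A_0)=\lambda,\qquad \theta(A_1)=1,\qquad
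   \theta(A_2)=\cdots=\theta(A_k)=0. $$
Let $\Delta=\det A$. By Cramer's rule and Hadamard's inequality, there are
integers $c_i$ with
\begin{equation}\label{eq:cramer}
 \Delta A_0=c_1A_1+\cdots+c_kA_k,\qquad |\Delta|,\,|c_i|\le k^{k/2}.
\end{equation}
Applying $\theta$ gives $\Delta=qb$ and $c_1=qa$ for an integer $q\neq0$. In
particular, $b\le|a|\le k^{k/2}$.

A {\em group} is an element of $[s]\times[r]$, and its first coordinate is its
{\em color}. A {\em block} is a pair $(g,h)$ of groups in which $g$ has smaller
color than $h$. A {\em line} consists of a block, an index $i\in\{2,\ldots,k\}$,
and one of the two directions ``horizontal'' and ``vertical''. The number of
lines is the even integer
$$ J\,=\,2(k-1)\tbinom s2r^2\,=\,(1-o(1))\,n^2/k. $$
Since $\log|a|\ge(\frac12-o(1))k\log k$ and $\log k\sim\log n$, we have
\begin{equation}\label{eq:size}
 a^J\,\ge\,n^{(1/2-o(1))n^2}.
\end{equation}
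Note that $J<k^2$. We number the lines lexicographically from $1$ to $J$, and we
let $\tau_0=(1,1),\tau_1,\ldots,\tau_J$ be the first cells of $[k]\times[k]$ in
lexicographic order.

The main variables are $x_{g,i}$, $y_i$ and $y'_i$, where $g$ is a group and
$i\in[k]$. We put $t=y_1$ and $t'=y'_1$. For a quadratic $f$, possibly in more
variables, let $B_{gh}(f)$ be the $k\times k$ matrix of coefficients of the
monomials $x_{g,i}x_{h,i'}$, where $(g,h)$ is a block. Let $C_{(i,i')}(f)$ be the
coefficient of $y_iy'_{i'}$. We call $f$ {\em pure} if no other monomials occur in
it. A {\em term} is a linear functional on quadratics of the form
$$ [g,h;\alpha,\beta;\tau]\,:\quad f\,\mapsto\,
   \alpha^TB_{gh}(f)\,\beta+C_\tau(f), $$
where $\alpha,\beta\in\{0,1\}^k$. We allow $\tau=\emptyset$, with $C_\emptyset=0$.
For $1\le j\le J$, let $Z_j$ consist of the following terms:
\begin{itemize}
\item the terms $[g,h;A_i,A_{i'};\emptyset]$, for all blocks and all $i,i'\ge2$;
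\item for each line $\mu\le j$, with block $(g,h)$ and index $i$, the terms
$$ \mathrm{in}_\mu=[g,h;A_i,A_1;\tau_{\mu-1}]\quad\text{and}\quad
   \mathrm{out}_\mu=[g,h;A_i,A_0;\tau_\mu] $$
if the line is horizontal, and the same terms with the two vectors exchanged if
it is vertical;
\item the term $z^*=[g,h;0,0;\tau_j]=C_{\tau_j}$, for one fixed block.
\end{itemize}

The next lemma realizes these terms on a facial set. The auxiliary variables
interact with all the main variables, and this creates many unwanted statistics.
We cancel them by taking alternating sums.

\begin{Lemma}\label{lem:realize}
There is a facial set $X_j$, with $srk$ variables plus a small number of further
variables, and with a small number of classes, that has the following properties.
\begin{itemize}
\item[(a)] For each $z\in Z_j$ there is a vector $w(z)\in\ZZ^{X_j}$, with $40$
non-zero entries $\pm1$, such that $\langle w(z),f\rangle=z(f)$ for all
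quadratics $f$.
\item[(b)] Every value of a pure quadratic $f$ on $X_j$ is $0$ or is $z(f)$ for
some $z\in Z_j$. On the support of $w(z)$, it takes the value $z(f)$ at one point,
where $w(z)$ has entry $1$, and it vanishes at the other points.
\end{itemize}
\end{Lemma}

\begin{proof}
A {\em mask} is one of the following ten vectors $m\in\{0,1\}^4$: the vectors
$0000$ and $1111$, the four unit vectors $e_i$, and the four vectors $e_i+e_{i'}$
with $i\in\{1,2\}$ and $i'\in\{3,4\}$. For a multilinear polynomial $F$ of degree
at most two in $m$, expanding shows that the coefficients of $m_1m_2$ and
$m_3m_4$ add up to
\begin{equation}\label{eq:mask}
 F(1111)\,-\sum_{i\le2<i'}F(e_i+e_{i'})\,+\,\sum_{i=1}^4F(e_i)\,-\,F(0000).
\end{equation}

We first construct a facial set of {\em control words}. Such a word begins with
$O(\log n)$ bits that name a term $z=[g,h;\alpha,\beta;\tau]\in Z_j$ and a mask
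$m$. From these bits we can test validity, and we can compute $g,h,\tau$ and the
positions of $\alpha,\beta$ in the list $0,A_0,\ldots,A_k$. This is arithmetic
with integers of $O(\log n)$ bits, so it takes a circuit with $(\log n)^{O(1)}$
gates. We require the test to succeed. Another $O(k\log n)$ gates convert the two
positions into unit vectors of length $k+2$. Each coordinate of $\alpha$ or
$\beta$ is a linear function of one of these unit vectors. By (F2), we can adjoin
$\alpha$ and $\beta$ at the cost of $2k$ variables. Finally, a small number of
gates produces
\begin{itemize}
\item the unit vectors $L,R\in\{0,1\}^{[s]\times[r]}$ that indicate $g$ and $h$;
\item the vectors $\gamma=m_3e_i$ and $\gamma'=m_4e_{i'}$ in $\{0,1\}^k$ if
$\tau=(i,i')$, and $\gamma=\gamma'=0$ if $\tau=\emptyset$;
\item for each color $c$ a vector $\rho_c\in\{0,1\}^k$, which is $m_1\alpha$ for
the color of $g$, is $m_2\beta$ for the color of $h$, and is zero otherwise.
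\end{itemize}
There is one control word for each name of a term and each mask.

Next we adjoin two free variables $\eta,\eta'$. For every group $o$, of color
$c$, and every $i\in[k]$, we adjoin variables subject to
$$ L'_o=\eta L_o,\quad R'_o=\eta'R_o,\quad \sigma_o=L'_o+R'_o,\quad
   x_{o,i}=\sigma_o\rho_{c,i},\quad y_i=\eta\gamma_i,\quad y'_i=\eta'\gamma'_i. $$
By (F1)--(F3), this defines a facial set $X_j$. Since $g$ and $h$ have different
colors, at most one $\sigma_o$ of each color is non-zero. So the $srk$ variables
$x_{o,i}$ fall into $sk$ classes, one for each color and each $i$. The number of
other variables is small.

Fix $z$. The four points above the control word with mask $m$ have the form
$$ \xi(m)\,+\,\eta\,(U_0+m_1U_1+m_3U_3)\,+\,\eta'\,(U_0'+m_2U_2+m_4U_4). $$
Here $U_0$ is the indicator vector of the variables $\eta,L'_g,\sigma_g$, and
$U_0'$ is that of $\eta',R'_h,\sigma_h$. The vector $U_1$ is $\alpha$, placed on
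the variables of group $g$, and $U_2$ is $\beta$, placed on those of group $h$.
The vectors $U_3,U_4$ indicate $y_i,y'_{i'}$ if $\tau=(i,i')$, and they vanish if
$\tau=\emptyset$. These six vectors do not depend on $m$. Their supports are
disjoint from each other and from that of $\xi(m)$.

Let $F(m)$ be the sum of the values of a quadratic $f$ at the four points, with
signs $(-1)^{\eta+\eta'}$. Only those monomials of $f$ contribute that have one
variable in each of the two parentheses. Hence $F(m)$ does not depend on $\xi(m)$,
and it is a multilinear polynomial of degree at most two in $m$. The coefficient
of $m_1m_2$ is $\alpha^TB_{gh}(f)\beta$, and that of $m_3m_4$ is $C_\tau(f)$. Now
\eqref{eq:mask} proves (a).

If $f$ is pure, its value at these points is
$\eta\eta'\bigl(m_1m_2\,\alpha^TB_{gh}(f)\beta+m_3m_4\,C_\tau(f)\bigr)$. By our
choice of masks, this is $z(f)$ for $\eta=\eta'=1$ and $m=1111$, and it is zero
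in all other cases. This proves~(b).
\end{proof}

\begin{Proposition}\label{prop:large}
The set $X_j$ is a gadget. The value of each of its transfers is divisible by
$a^j$, and
$$ |a|^j\,\le\,T(X_j)\,\le\,D(X_j)\,\le\,k^k|a|^j. $$
\end{Proposition}

\begin{proof}
We define a pure quadratic $f$. Put $C_{\tau_\mu}(f)=a^\mu b^{j-\mu}$ for
$0\le\mu\le j$, and $C_\tau(f)=0$ for all other cells. For each block put
$$ \alpha^TB_{gh}(f)\,\beta\,=\,
   \varphi_{gh}(\alpha)\,\theta(\beta)+\theta(\alpha)\,\psi_{gh}(\beta). $$
The linear forms $\varphi_{gh},\psi_{gh}$ are chosen as follows. If $\mu\le j$ is
a line with block $(g,h)$ and index $i$, then $\varphi_{gh}(A_i)$ in the
horizontal case, or $\psi_{gh}(A_i)$ in the vertical case, equals
$-C_{\tau_{\mu-1}}(f)$. This is possible because $A_2,\ldots,A_k$ are linearly
independent. Since $\theta$ vanishes on these vectors, all terms
$[g,h;A_i,A_{i'};\emptyset]$ with $i,i'\ge 2$ vanish at $f$. Moreover,
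$$ \mathrm{in}_\mu(f)=-C_{\tau_{\mu-1}}(f)+C_{\tau_{\mu-1}}(f)=0,\qquad
   \mathrm{out}_\mu(f)=-\lambda\, C_{\tau_{\mu-1}}(f)+C_{\tau_\mu}(f)=0. $$
The remaining term is $z^*(f)=a^j$. By Lemma \ref{lem:realize}(b), the only
values of $f$ on $X_j$ are $0$ and $a^j$. The coefficient of $tt'$ in $f$ is
$b^j$. So a transfer of value $T$ satisfies $Tb^j\in a^j\ZZ$, and hence $a^j$
divides $T$.

Next we exhibit a transfer. For a horizontal line $\mu\le j$ with block $(g,h)$
and index $i$, equation \eqref{eq:cramer} gives
$$ \Delta\cdot\mathrm{out}_\mu\,-\,c_1\cdot\mathrm{in}_\mu\,-\,
   \sum_{i'=2}^kc_{i'}\,[g,h;A_i,A_{i'};\emptyset]
   \,\,=\,\,q\,\bigl(b\,C_{\tau_\mu}-a\,C_{\tau_{\mu-1}}\bigr). $$
For a vertical line the same holds with $A_i$ and $A_{i'}$ exchanged. We multiply
by $a^{j-\mu}b^{\mu-1}$ and sum over $\mu$. The right hand side telescopes to
$q(b^jC_{\tau_j}-a^jC_{\tau_0})$. Subtracting the result from $qb^jz^*$, we obtain
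integers $n_z$ with
\begin{equation}\label{eq:transfer}
 \sum_{z\in Z_j}n_z\,z\,=\,qa^j\,C_{\tau_0},\qquad n_{z^*}=qb^j,\qquad
 \sum_{z\in Z_j}|n_z|\,\le\,\bigl(j(k+1)+1\bigr)k^{k/2}|a|^j .
\end{equation}
By Lemma \ref{lem:realize}(a), the vector $\sum n_zw(z)$ is a transfer of value
$qa^j\ne0$. Its degree is at most $20\sum|n_z|$, and this is at most $k^k|a|^j$
because $j<k^2$ and $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $X_0$ be the square, so that $D(X_0)=2$ and $T(X_0)=1$. For $0\le j\le J$ and
$12\le K\le k^{2k}$, we glue $X_j$ to rigid gadgets of degrees $K$ and $K+1$. By
Proposition \ref{prop:rigid}, this adds only $O(k\log k)$ variables. By Lemmas
\ref{lem:embed} and \ref{lem:glue}, the glued set is a face in both models. As
$K$ varies, Proposition \ref{prop:pump} gives minimal generators in all degrees
from $D(X_j)+12\,T(X_j)$ to $k^{2k}\,T(X_j)$. For $j=0$ this is the interval
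$[14,k^{2k}]$. For $j\ge1$, by Proposition \ref{prop:large}, it contains the interval
$$ \bigl[\,13\,k^k|a|^j,\;k^{2k}|a|^j\,\bigr]. $$
Since $13\,k^k|a|\le13\,k^{3k/2}\le k^{2k}$, these intervals leave no gaps. So
every degree from $14$ to $a^J$ occurs, and \eqref{eq:size} completes the proof.
\end{proof}

\section{The Toric Ring and its Polytope}

We say that an integer point $\bar x$ in the dilated polytope $N\cdot P$ is
{\em realizable at scale $m\ge 1$} if $m\bar x$ is the statistic of a table of
size $mN$. In both models the vectors $(1,v)$ generate the lattice $\ZZ^{d+1}$. So
the toric ring is normal if and only if all these points are realizable at scale $1$.

\begin{Theorem}\label{thm:invariants}
For the inversion model and for the Ising model, each of the following numbers
equals $n^{(1/2+o(1))n^2}$:
\begin{itemize}
\item[(i)] the Castelnuovo--Mumford regularity of the toric ideal;
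\item[(ii)] the maximum, over all $N$ and all integer points $\bar x\in N\cdot P$,
of the least scale at which $\bar x$ is realizable;
\item[(iii)] the largest absolute value of a coefficient in a facet inequality of
$P$, written with coprime integers.
\end{itemize}
The lower bound in {\rm (ii)} is attained with $N\le d$. Part {\rm (iii)} also
holds for the cut polytope in its usual coordinates.
\end{Theorem}

\begin{proof}
The regularity is at least the Markov degree. It is at most the regularity of an
initial ideal. By the Taylor resolution, the latter is at most $|V|$ times the
bound \eqref{eq:upper}. This proves (i). The upper bounds in (ii) and (iii) follow
from Carath\'eodory's theorem, Cramer's rule and Hadamard's inequality.

For the lower bound in (ii), let $w$ be a transfer of $X_J$ of value $T>0$, and
regard $X_J$ as a face of $P$. Let $N$ be the degree of $w$, and let $\bar x$ be
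the statistic of the real vector $\bar w=w^-+w/T$. This is a convex combination of
$w^-$ and $w^+$, so $\bar x\in N\cdot P$. For each quadratic $f$, the number
$\langle\bar w,f\rangle$ is $\langle w^-,f\rangle$ plus the coefficient of $tt'$
in $f$. By Lemma \ref{lem:embed}, $\bar x$ is an integer point. Suppose that a
table $u$ realizes $\bar x$ at scale $m$. Then $u$ is supported on $X_J$, and
$u-mw^-$ is a transfer of value $m$. Hence $a^J$ divides $m$, and \eqref{eq:size}
applies. To reduce $N$, write $(N,\bar x)$ as a non-negative combination of at
most $d+1$ vectors $(1,v)$, and replace the coefficients by their fractional
parts. The new point has $N\le d$. If it is realizable at scale $m$, then so is
the old one.

For the lower bound in (iii), glue $X_J$ to a square, and let $f$ be the quadratic
from the proof of Proposition \ref{prop:large}. On the glued set $f$ is
non-negative, since $J$ is even. On the square it vanishes except at the point
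$\xi'$ with $t=t'=1$, where its value is $b^J$. Take the transfer given by
\eqref{eq:transfer}, and subtract $qa^J$ times the basic transfer of the square.
By Lemma \ref{lem:glue}, this is a move $\omega$. By Lemma \ref{lem:realize}(b),
it is supported on zeros of $f$, apart from an entry $qb^J$ at one point
$\xi^*\in X_J$ and the entry $-qa^J$ at $\xi'$.

The function $f$ extends from this face to a non-negative affine function on $P$.
The extension is a positive linear combination of facet functions, which we scale
to have coprime integer coefficients. They all vanish at the zeros of $f$, and one
of them, say $\chi$, is positive at $\xi'$. From $\langle\omega,\chi\rangle=0$ we
get $b^J\chi(\xi^*)=a^J\chi(\xi')$. Hence $\chi(\xi^*)$ is a positive multiple of
$a^J$. Since $\chi$ vanishes at some vertex, and all vertices are $0$-$1$ vectors,
$\chi$ has a coefficient of absolute value at least $a^J/d$. This argument applies
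in any system of $0$-$1$ coordinates on $P$, so it covers the cut polytope.
\end{proof}

Part (ii) has a meaning for voting. There are pairwise proportions
$\bar x_{ij}/N$, with common denominator $N\le\binom n2$, that come from a
distribution on rankings, but from no electorate of fewer than $n^{(1/2-o(1))n^2}$
voters. Indeed, if $M$ voters produce these proportions, then $N$ copies of them
realize $\bar x$ at scale $M$.

\begin{Corollary}
For all sufficiently large $n$, and over every field, the toric ring of the
inversion model is neither normal nor Cohen--Macaulay.
\end{Corollary}

\begin{proof}
The ring $R$ is not normal by Theorem \ref{thm:invariants}(ii). Let
$M\subset\ZZ^{d+1}$ be its monoid. By the Ishida complex \cite[Theorem 13.24]{MS},
the top local cohomology module of $R$ is supported on those degrees
$(N,\bar x)\in\ZZ^{d+1}$ that lie in none of the localizations of $M$ at facets.
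The rankings with $x_{12}=0$ generate the lattice $\{\bar x_{12}=0\}$, because any
other pair of items can be made adjacent and exchanged. So the localization at
this facet is $\{\bar x_{12}\ge0\}$. Likewise, the localization at the opposite
facet is $\{\bar x_{12}\le N\}$. These two sets contain all lattice points with
$N\ge-1$. Hence the $a$-invariant of $R$ is at most $-2$. If $R$ were
Cohen--Macaulay, its regularity would be at most $(d+1)-2$, and $I_\inv$ would be
generated in degree at most $d$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
Normality alone fails much earlier, as one sees by combining two known results. By
\cite{Mak}, the linear ordering polytope for $n\ge8$ has the cut polytope of $K_5$
as a face, and the toric ring of the latter is not normal \cite{SS}. We do not
settle the case $n=7$. \qed
\end{Remark}

\section{Quadrics and Typical Data}

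The fibers that require our large moves lie on very special faces. In this section
we show that, for the inversion model, the swap quadrics \eqref{eq:swap} suffice
for data that are well spread out. Connectivity of restricted classes of tables by
small sets of moves has been studied for other models, for instance in \cite{KRS}.

A {\em switch} of a ranking is one of the pairs of positions $(1,2),(3,4),\ldots$.
It has {\em type} $(i,j)$ if it holds the items $i$ and $j$ in this order. A table
is {\em rich} if its rankings, counted with multiplicity, have at least $12d+1$
switches of each of the $2d$ types.

\begin{Theorem}\label{thm:rich}
Any two rich tables in the same fiber of the inversion model are connected by swap
quadrics.
\end{Theorem}

We use the Steinitz lemma, in the form proved in \cite{GS}: vectors of norm at most
$1$ in an $m$-dimensional normed space that add up to zero can be ordered so that
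all partial sums have norm at most $m$. Its use for ordering integer steps follows
\cite{EW}.

\begin{proof}
Write the two tables as lists $(\pi_1,\ldots,\pi_N)$ and $(\pi'_1,\ldots,\pi'_N)$.
Let $\sigma(\pi)\in\{0,1\}^{2d}$ record the types of the switches of $\pi$.
Consider the vectors
$$ \bigl(x(\pi'_l)-x(\pi_l),\;\sigma(\pi'_l)-\sigma(\pi_l)\bigr)\,\in\,\{0,\pm1\}^{3d},
   \qquad l=1,\ldots,N. $$
We subtract their mean, and we order them by the Steinitz lemma for the maximum
norm. All partial sums then have norm at most $6d$. The {\em defect} of a list is
its statistic minus the statistic of our fiber. The list
$H_l=(\pi'_1,\ldots,\pi'_l,\pi_{l+1},\ldots,\pi_N)$ has defect at most $6d$ in each
coordinate. Its number of switches of any type is within $6d$ of a weighted average
of the numbers for $H_0$ and $H_N$, so it is at least $6d+1$.

We pass from $H_{l-1}$ to $H_l$ by adjacent transpositions in the $l$-th entry,
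exchanging each pair of items at most once. All intermediate lists have defect at
most $6d$. They also have at least $6d$ switches of each type outside the $l$-th entry.

Let $H$ be one of these lists, with defect $\delta$. To {\em repair} $H$, we
reverse, for each pair $i<j$, exactly $|\delta_{ij}|$ switches, of type $(i,j)$ if
$\delta_{ij}>0$ and of type $(j,i)$ if $\delta_{ij}<0$. Different switches do not
interfere with each other, so the result lies in our fiber. Any two repairs of $H$
are connected by swap quadrics, because replacing one reversed switch by another of
the same type is such a move.

Now let $H$ and $H'$ be consecutive lists, which differ by one transposition in the
$l$-th entry. Their defects differ by one in a single coordinate. So they have
repairs that avoid the $l$-th entry and whose sets of reversed switches differ in
exactly one switch. These two repairs differ by a swap quadric. Finally, $H_0$ and
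$H_N$ have defect zero, so they are their own repairs.
\end{proof}

\begin{Corollary}
There is a monomial of degree at most $12n^3$ that multiplies $I_\inv$ into the
ideal generated by the swap quadrics.
\end{Corollary}

\begin{proof}
The edges of $K_n$ can be partitioned into at most $n$ matchings. Each matching is
contained in the set of switches of some ranking. Take $12d+1$ copies of this
ranking, and as many copies of the ranking with all switches reversed. Altogether
we obtain a rich table of size at most $2n(12d+1)\le12n^3$. Adding it to two tables
in one fiber makes both of them rich, and Theorem \ref{thm:rich} applies.
\end{proof}

\begin{Corollary}\label{cor:typical}
Draw $N$ independent rankings from a distribution in the inversion model under
which each type of switch has probability at least $\rho$. Assume
$N\rho\ge2(12d+1)$, and put $\delta=n^2e^{-N\rho/8}$. With probability at least
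$1-\delta-\sqrt\delta$, the tables that can be reached from the sample by swap
quadrics carry at least $1-\sqrt\delta$ of the conditional distribution on its fiber.
\end{Corollary}

\begin{proof}
By Chernoff's bound, the sample fails to be rich with probability at most $\delta$.
By Markov's inequality, except with probability $\sqrt\delta$, the conditional
probability of this failure given the statistic is at most $\sqrt\delta$. Now apply
Theorem \ref{thm:rich}.
\end{proof}

For the uniform distribution we may take $\rho=1/(2n)$, so $N=24n^3$ suffices, and
then $\delta=n^2e^{-3n^2/2}$. Thus a walk that changes two rankings at a time
reaches almost all of a typical fiber, although a Markov basis for all fibers must
change $n^{(1/2-o(1))n^2}$ rankings at once. Corollary \ref{cor:typical} makes no
claim about the mixing time of this walk, which remains to be determined.

\begin{thebibliography}{99}
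\bibitem{AV} N.~Alon and V.H.~Vu:
Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs,
{\em J. Combin. Theory Ser. A} {\bf 79} (1997) 133--160.
\bibitem{DO} J.A.~De Loera and S.~Onn:
Markov bases of three-way tables are arbitrarily complicated,
{\em J. Symbolic Comput.} {\bf 41} (2006) 173--181.
\bibitem{DevS} M.~Develin and S.~Sullivant:
Markov bases of binary graph models,
{\em Ann. Comb.} {\bf 7} (2003) 441--466.
\bibitem{DE} P.~Diaconis and N.~Eriksson:
Markov bases for noncommutative Fourier analysis of ranked data,
{\em J. Symbolic Comput.} {\bf 41} (2006) 182--195.
\bibitem{DS} P.~Diaconis and B.~Sturmfels:
Algebraic algorithms for sampling from conditional distributions,
{\em Ann. Statist.} {\bf 26} (1998) 363--397.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel:
Proximity results and faster algorithms for integer programming using the Steinitz lemma,
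{\em ACM Trans. Algorithms} {\bf 16} (2020) article 5.
\bibitem{GS} V.S.~Grinberg and S.V.~Sevast'yanov:
Value of the Steinitz constant,
{\em Funct. Anal. Appl.} {\bf 14} (1980) 125--126.
\bibitem{Has} J.~H{\aa}stad:
On the size of weights for threshold gates,
{\em SIAM J. Discrete Math.} {\bf 7} (1994) 484--492.
\bibitem{Hib} T.~Hibi:
Distributive lattices, affine semigroup rings and algebras with straightening laws,
{\em Adv. Stud. Pure Math.} {\bf 11} (1987) 93--109.
\bibitem{KRS} T.~Kahle, J.~Rauh and S.~Sullivant:
Positive margins and primary decomposition,
{\em J. Commut. Algebra} {\bf 6} (2014) 173--208.
\bibitem{Kat} L.~Katth\"an:
Decomposing sets of inversions, {\tt arXiv:1111.3419}.
\bibitem{KNP} D.~Kr\'al', S.~Norine and O.~Pangr\'ac:
Markov bases of binary graph models of $K_4$-minor free graphs,
{\em J. Combin. Theory Ser. A} {\bf 117} (2010) 759--765.
\bibitem{Mak} A.N.~Maksimenko:
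Boolean quadric polytopes are faces of linear ordering polytopes,
{\tt arXiv:1704.06170}.
\bibitem{MS} E.~Miller and B.~Sturmfels:
{\em Combinatorial Commutative Algebra},
Graduate Texts in Mathematics {\bf 227}, Springer, New York, 2005.
\bibitem{Ros} I.G.~Rosenberg:
Reduction of bivalent maximization to the quadratic case,
{\em Cahiers Centre \'Etudes Rech. Op\'er.} {\bf 17} (1975) 71--74.
\bibitem{Stu} B.~Sturmfels:
{\em Gr\"obner Bases and Convex Polytopes},
Univ. Lect. Ser. {\bf 8}, AMS, Providence, 1996.
\bibitem{SS} B.~Sturmfels and S.~Sullivant:
Toric geometry of cuts and splits,
{\em Michigan Math. J.} {\bf 57} (2008) 689--709.
\bibitem{SW} B.~Sturmfels and V.~Welker:
Commutative algebra of statistical ranking,
{\em J. Algebra} {\bf 361} (2012) 264--286.
\bibitem{YOT} T.~Yamaguchi, M.~Ogawa and A.~Takemura:
Markov degree of the Birkhoff model,
{\em J. Algebraic Combin.} {\bf 40} (2014) 293--311.
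\bibitem{Zie} G.M.~Ziegler:
Lectures on 0/1-polytopes, in {\em Polytopes -- Combinatorics and Computation},
DMV Seminar {\bf 29}, Birkh\"auser, Basel, 2000, 1--41.
\end{thebibliography}

\end{document}
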